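\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\law}{\operatorname{Law}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Convergence to equilibrium and sharp persistence time\\ in a network of locally interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

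\begin{abstract}
We study the neural network of Altamirano, Cortez, Jonckheere and Leskel\"a, in which a neuron fires at a rate proportional to its potential, is reset, and excites a fixed number of random neurons. We prove their conjecture that, throughout the supercritical phase, the mean field has a unique nontrivial stationary distribution which attracts every nontrivial initial law. The convergence is exponentially fast, with an explicit rate. For the network of $N$ neurons, we replace their lower bound of order $\log N$ on the persistence time by the asymptotic formula $CN^{-1/2}e^{VN}$, with explicit $C$ and $V$. The rescaled persistence time is asymptotically exponential, and the surviving network stays close to the mean-field equilibrium.
\end{abstract}

\noindent\textbf{Keywords:} biological neural network, metastability, mean-field limit, phase transition, nonlinear Markov process, extinction time

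\tableofcontents

\section{Introduction}

\subsection{Persistence in stochastic neural networks}

A finite excitatory network without external input eventually falls silent, whereas its mean-field limit may remain active forever. Two questions then arise: what the infinite network does in the long run, and for how long a large finite network imitates it.

Altamirano, Cortez, Jonckheere and Leskel\"a \cite{acjl} raised these questions for a network in which each spike reaches $\kappa$ neurons and has an effect of order one. They found a phase transition governed by a reproduction number $\theta$. The mean potential of the infinite network tends to zero if $\theta\le1$, and stays bounded away from zero if $\theta>1$ \cite[Theorem 3.3]{acjl}. For $\theta>1$ and $\kappa=2$, they showed that a network of $N$ neurons remains active for a time at least of order $\log N$ \cite[Theorem 3.9]{acjl}. They conjectured that the supercritical mean field converges to a unique nontrivial stationary distribution \cite[Remark 3.5]{acjl}, and suggested that the persistence time may be exponential in $N$ \cite[Remark 3.10]{acjl}. To our knowledge, both problems have remained open.

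More is known about networks in which each spike reaches all neurons and has an effect of order $1/N$. Robert and Touboul \cite{rt} showed that a linear firing rate produces a nontrivial stationary distribution above a threshold. Global convergence to equilibrium was obtained by Fournier and L\"ocherbach \cite{fl} in the absence of leakage, and by Cormier, Tanr\'e and Veltz \cite{ctv} for weak interactions. Cormier \cite{cormier} gave a criterion for local stability at any interaction strength. Convergence cannot be taken for granted, since some models of this family oscillate \cite{hopf}. The closest results to ours are those of L\"ocherbach and Monmarch\'e \cite{lm}, who consider bounded firing rates. In restricted regions of the parameter space, they prove an exponential lower bound on the time of the last spike and, for saturating piecewise linear rates, global convergence and asymptotic exponentiality of exit times.

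\subsection{Main contribution}

We answer both questions for the model of \cite{acjl}, for every $\kappa$ and every $\theta>1$.
\begin{itemize}
\item The mean field converges exponentially fast, in total variation, to an explicit stationary distribution. We also find the decay rate of the mean potential for $\theta<1$ and $\theta=1$ (Theorem~\ref{the:phase}). The method gives global convergence for the Robert--Touboul model with linear rate as well (Theorem~\ref{the:general}).
\item The expected number of firings in the finite network is given by an exact formula (Theorem~\ref{the:exact}). We obtain the asymptotic mean of the persistence time, including the prefactor, and its limit law, uniformly over initial states (Theorem~\ref{the:persist}).
\item After a time of order $\log N$, the network conditioned on survival is close to the mean-field equilibrium (Theorem~\ref{the:meta}).
\end{itemize}

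Two observations drive the proofs. The first is that the mean firing rate is a weighted average of its own past values, up to an exponentially small error. Volterra equations for this rate are central in \cite{ctv,cormier}. The one used here has a nonnegative kernel of asymptotically unit mass, which yields a maximum principle with no smallness assumption. The second is that the network is a projection of a Markov chain on $\N_0^N$, in the spirit of the Poisson representation of Gardiner and Chaturvedi \cite{gc}. Observed at firing instants, the number of nonzero coordinates of this chain is itself a Markov chain, which can be solved exactly. It resembles an SIS epidemic, and Theorem~\ref{the:persist} is an analogue of the extinction time asymptotics in \cite{ad,bbn}. For the WKB approach to such prefactors, see \cite{am}.

Section~\ref{sec:model} describes the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:future} lists what remains open.

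\section{Model description}\label{sec:model}

The model has a decay rate $\mu>0$, a firing constant $\gamma>0$, an impulse range $\kappa\in\N$ and an impulse magnitude $\rho>0$. We measure time in units of $1/\mu$ and potential in units of $\mu/\gamma$. Thus \emph{we take $\mu=\gamma=1$ throughout}, and $\rho$ stands for the quantity $\rho\gamma/\mu$ of \cite{acjl}. We write
\[
p=1-e^{-\rho},\qquad \theta=\kappa p,\qquad \theta_c=\kappa\rho .
\]

\subsection{The finite network}

Let $N\ge\kappa+1$. The potentials $\mbf X_t=(X^1_t,\dots,X^N_t)\in\R_+^N$ decay according to $\frac{d}{dt}X^i_t=-X^i_t$, and neuron $i$ fires at rate $X^i_t$. When it fires, it is reset to $0$, and $\kappa$ distinct neurons chosen uniformly among the other $N-1$ gain potential $\rho$. We denote by $M_N$ the total number of firings, and by $\tau_N$ the time of the last one, with $\tau_N=0$ if there is none. The empirical measure is $\bar{\mbf X}_t=\frac1N\sum_i\delta_{X^i_t}$.

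\subsection{Mean-field process}

A typical neuron in the infinite network is described by
\begin{equation}\label{eq:Z}
dZ_t=-Z_t\,dt-Z_{t-}\int_0^\infty\ind{\xi\le Z_{t-}}\,\mathcal N(dt,d\xi)+\rho\int_0^\infty\ind{\xi\le r_t}\,\mathcal M(dt,d\xi),\qquad r_t=\E[Z_t],
\end{equation}
where $\mathcal N$ and $\mathcal M$ are independent Poisson random measures with intensities $dt\,d\xi$ and $\kappa\,dt\,d\xi$. We write $f_t=\law(Z_t)$. All initial laws in the mean field, and in particular all stationary distributions, are understood to have a finite mean. Define
\begin{equation}\label{eq:Psi}
\Psi(s)=\kappa\big(1-e^{-\rho(1-e^{-s})}\big),\qquad \psi=\Psi',\qquad \Gamma(s)=\int_0^s\Psi(w)\,dw .
\end{equation}
Here $\Psi(s)/\kappa$ is the probability that a single impulse makes a resting neuron fire within time $s$. Note that $\Psi(\infty)=\theta$ and $\psi(0)=\theta_c$.

\subsection{Construction using tokens}\label{sec:tokens}

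Consider a Markov chain $\mbf Y_t=(Y^1_t,\dots,Y^N_t)$ on $\N_0^N$, where $Y^i_t$ counts tokens held by neuron $i$. Each token rings at rate one. When a token rings, its neuron fires and loses all its tokens, and $\kappa$ distinct neurons chosen uniformly among the others receive independent Poisson$(\rho)$ numbers of new tokens. The total number of tokens is dominated by a branching process with Poisson offspring. Hence the chain does not explode and, from a deterministic initial state, has finite moments of all orders.

\begin{lemma}\label{lem:poisson}
Fix $\mbf x\in\R_+^N$ and let the $Y^i_0$ be independent Poisson$(x^i)$ variables. Let $\mbf X$ start at $\mbf x$, decay at unit rate, and undergo the resets and excitations prescribed by the firings of $\mbf Y$. Then $\mbf X$ is the finite network. Given the history $\mathcal F_t$ of firing times, firing neurons and targets up to time $t$, the $Y^i_t$ are independent Poisson$(X^i_t)$ variables.
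\end{lemma}

\begin{proof}
The ringing times of the initial tokens of the $N$ neurons form independent Poisson processes with intensities $x^ie^{-s}ds$. So the first firing has the required law. Given that nothing rings before time $s$, the numbers of tokens are independent Poisson$(x^je^{-s})$ variables. If neuron $i$ fires first, at time $s$, this remains true for all $j\ne i$. Neuron $i$ is then emptied, and the parameter of each target increases by $\rho$. The clocks are memoryless, so we may iterate.
\end{proof}

In this construction $\{\tau_N>t\}=\{\mbf Y_t\neq\mbf 0\}$ almost surely. We call a neuron \emph{active} if it holds a token, and denote by $I_t$ the number of active neurons.

We also need the mean-field version $Y$ of the token chain. This process on $\N_0$ jumps to $0$ at rate $Y_t$, and gains a Poisson$(\rho)$ number of tokens at rate $\kappa r_t$, where $r_t=\E[Y_t]$.

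\section{Main results}\label{sec:results}

\subsection{Phase transition in the mean field}

When $\theta>1$, we shall see that the equation
\begin{equation}\label{eq:rstar}
r_*\int_0^\infty e^{-r_*\Gamma(s)}\,ds=1
\end{equation}
has a unique positive solution. Let $\Pi$ be a Poisson process on $\R_+$ with intensity $r_*(\kappa-\Psi(w))\,dw$, and define the probability measure
\begin{equation}\label{eq:fstar}
f_*=\int_0^\infty r_*e^{-r_*\Gamma(s)}\,\law\Big(\rho\sum_{w\in\Pi,\ w<s}e^{-w}\Big)\,ds .
\end{equation}

\begin{theorem}[Phase transition in the mean-field limit]\label{the:phase}
Assume that $0<\E[Z_0]<\infty$.
\begin{enumerate}[(i)]
\item If $\theta<1$, then $t^{-1}\log\E[Z_t]\to-\alpha$, where $\alpha\in(0,1)$ solves $\int_0^\infty e^{\alpha s}\psi(s)\,ds=1$.
\item If $\theta=1$, then $t\,\E[Z_t]\to1$.
\item If $\theta>1$, then \eqref{eq:Z} has exactly two stationary distributions, $\delta_0$ and $f_*$, and $f_*$ has mean $r_*$. For every $0<\beta<\min\{\theta r_*,\,1+r_*\}$ there is a constant $C$, which may depend on $f_0$, such that
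\[
\|f_t-f_*\|_{\rm TV}+\big|\E[Z_t]-r_*\big|\le Ce^{-\beta t}\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

Part (iii) proves the conjecture in \cite[Remark 3.5]{acjl}. In the original units, part (ii) reads $\E[Z_t]\sim1/(\gamma t)$.

\begin{remark}\label{rmk:sharp}
The range of exponents in (iii) is sharp when $(\theta-1)r_*\le1$. Indeed, by \eqref{eq:A} below, $|\E[e^{-Z_t}]-1/\theta|$ is of exact order $e^{-\theta r_*t}$ unless it vanishes at $t=0$. Stationarity of the mean gives $r_*\le\theta_c-1$, so this covers all supercritical parameters with $(\theta-1)(\theta_c-1)\le1$.
\end{remark}

\subsection{Other firing mechanisms}\label{sec:general}

Let $a\ge0$ and let $\Lambda$ be a finite measure on $(0,\infty)$ such that $\theta_c:=a+\int z\,\Lambda(dz)\in(0,\infty)$. Replace the last term of \eqref{eq:Z} by a drift $ar_t\,dt$ together with upward jumps of size $z$ at rate $r_t\Lambda(dz)$. Replace $\Psi$ by
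\[
\Psi(s)=a(1-e^{-s})+\int\big(1-e^{-z(1-e^{-s})}\big)\Lambda(dz),
\]
and put $\theta=\Psi(\infty)$. Equation \eqref{eq:Z} is the case $a=0$, $\Lambda=\kappa\delta_\rho$. We denote by $W_1$ the $1$-Wasserstein distance.

\begin{theorem}[General input]\label{the:general}
If $\theta>1$, this equation has a unique stationary distribution $f_*\ne\delta_0$, and its mean $r_*$ is given by \eqref{eq:rstar}. If $0<\E[Z_0]<\infty$, then $W_1(f_t,f_*)=O(e^{-\beta t})$ for every $0<\beta<\min\{1,\theta r_*\}$.
\end{theorem}

The case $\Lambda=0$ is the mean field of \cite{rt} with linear firing rate, for which $\theta=a$. The case $a=0$, $\Lambda=\E[\kappa]\law(\rho)$ is the natural mean field for the random ranges and magnitudes proposed in \cite[Section 5]{acjl}.

\subsection{Persistence}

For $0\le l\le N-1$, let $b_l$ be the probability that, at a firing, none of $l$ given non-firing neurons receives a token. By inclusion--exclusion,
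\begin{equation}\label{eq:b}
b_l=\sum_{j=0}^\kappa\binom{\kappa}{j}(-p)^j\frac{l(l-1)\cdots(l-j+1)}{(N-1)(N-2)\cdots(N-j)} .
\end{equation}

\begin{theorem}[Number of firings]\label{the:exact}
For all parameter values and all $\mbf x\in\R_+^N$,
\[
\E_{\mbf x}[M_N]=\sum_{m=1}^N\bigg[\binom Nm-e_m\big(e^{-x^1},\dots,e^{-x^N}\big)\bigg]\prod_{l=1}^{m-1}\Big(\frac1{b_l}-1\Big),
\]
where $e_m$ is the $m$-th elementary symmetric polynomial.
\end{theorem}

Assume now that $\theta>1$, which forces $\kappa\ge2$. Let $B(y)=(1-py)^\kappa$, and let $\sigma\in(0,1)$ be the unique positive root of $B(\sigma)=1-\sigma$ in $[0,1]$. This is the survival probability of a Galton--Watson process with Binomial$(\kappa,p)$ offspring. Put $q=1-\sigma$ and $\theta_*=-B'(\sigma)\in(0,1)$, and define
\[
\ell(y)=\log\frac{(1-y)(1-B(y))}{yB(y)},\qquad \zeta(y)=\frac{\frac12y(1-y)B''(y)-yB'(y)}{B(y)(1-B(y))} .
\]
Finally, let $V=\int_0^\sigma\ell(y)\,dy>0$ and
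\begin{equation}\label{eq:TN}
T_N=\frac1{r_*}\sqrt{\frac{2\pi q}{\theta\sigma(1-\theta_*)N}}\ \exp\Big(NV+\int_0^\sigma\zeta(y)\,dy\Big),\qquad
Q(\mbf x)=\prod_{i=1}^N\big(q+\sigma e^{-x^i}\big).
\end{equation}
For $\kappa=2$, integration gives $V=\frac2p\big[\log2+p\log p+(1-p)\log(1-p)\big]$.

\begin{theorem}[Persistence]\label{the:persist}
Let $\theta>1$. There is a constant $C_0$ such that, with $t_N=C_0\log N$, the following hold as $N\to\infty$, uniformly in $\mbf x\in\R_+^N\setminus\{\mbf 0\}$ and $t\ge t_N$:
\[
\E_{\mbf x}[\tau_N]=(1-Q(\mbf x))\,T_N\,(1+o(1)),\qquad
\PP_{\mbf x}(\tau_N>t)=(1-Q(\mbf x))\big(e^{-t/T_N}+o(1)\big).
\]
\end{theorem}

Thus a single impulse given to a resting network triggers activity on the time scale $T_N$ with probability $p\sigma+o(1)$.

\subsection{Approximation by the stationary mean field}

\begin{theorem}[Metastable state]\label{the:meta}
Let $\theta>1$ and let $t_N$ be as in Theorem~\ref{the:persist}. Then
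\[
\lim_{N\to\infty}\ \sup_{\mbf x\ne\mbf 0}\ \sup_{t\ge t_N}\ \E_{\mbf x}\big[W_1(\bar{\mbf X}_t,f_*)\,\big|\,\tau_N>t\big]=0 .
\]
\end{theorem}

For independent initial potentials, as in \cite{acjl}, we obtain the following.

\begin{corollary}\label{cor:iid}
Let $\theta>1$, and let $X^1_0,\dots,X^N_0$ be i.i.d.\ with a fixed law other than $\delta_0$. Then $\E[\tau_N]\sim T_N$, the ratio $\tau_N/T_N$ converges in law to an exponential variable of mean one, and
\[
\sup_{t\ge t_N}\big|\E[X^1_t]-r_*e^{-t/T_N}\big|\to0 .
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line and never depend on $t$ or $N$.

\subsection{Equations for the firing rate}\label{sec:equations}

This subsection and the next apply both to the general process $Z$ of Section~\ref{sec:general} and to the mean-field token process $Y$, for which $\Psi$ is given by \eqref{eq:Psi}. In all cases $\Psi(0)=0$, and $e^s\psi(s)$ is continuous, positive and nonincreasing. Consequently
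\begin{equation}\label{eq:psibounds}
0<\theta-\Psi(s)\le\psi(s)\le\theta_ce^{-s}.
\end{equation}

Well-posedness follows from the fixed point argument of \cite[Section 4.2]{acjl}, which we recall. For a prescribed locally bounded input rate $r$, the equation is solved from jump to jump. Drive two solutions, with input rates $r$ and $\tilde r$, by the same Poisson measures. The resets contribute $-(Z_t-\tilde Z_t)^2\le0$ to the drift of $|Z_t-\tilde Z_t|$, and therefore
\begin{equation}\label{eq:coupling}
\E|Z_t-\tilde Z_t|\le e^{-t}\,\E|Z_0-\tilde Z_0|+\theta_c\int_0^te^{-(t-v)}|r_v-\tilde r_v|\,dv .
\end{equation}
The same holds for $Y$ without the exponential factors. Picard iteration gives a unique solution of the nonlinear equation with locally bounded mean. Gr\"onwall's lemma shows that $f_t$ depends continuously on $f_0$ in $W_1$. The mean is absolutely continuous, with $r'=(\theta_c-1)r-\E[Z^2]$ or $r'=\theta_cr-\E[Y^2]$. So $r'\le\theta_cr-r^2$, and
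\begin{equation}\label{eq:rupper}
r_t\le\max\{r_0,\theta_c\}.
\end{equation}

Define, according to the process under consideration,
\[
u(t,s)=\E\big[e^{-(1-e^{-s})Z_t}\big]\qquad\text{or}\qquad u(t,s)=\E\big[e^{-sY_t}\big].
\]
Put $g=-\partial_su$ and $A_t=1-u(t,\infty)$. Then $0\le g(t,s)\le r_te^{-s}$, $g(t,0)=r_t$ and $A_t\le r_t$. Write $R_t=\int_0^tr_v\,dv$, and for $0\le v\le t$ let
\[
H(t,v)=\exp\Big(-\int_v^t\Psi(t-w)r_w\,dw\Big),\quad S(t,v)=u(v,t-v)H(t,v),\quad K(t,v)=\psi(t-v)S(t,v).
\]
By \eqref{eq:psibounds},
\begin{equation}\label{eq:Hbound}
H(t,v)\le\exp\Big(\theta_c\sup_w r_w-\theta(R_t-R_v)\Big).
\end{equation}

\begin{lemma}\label{lem:identities}
For $0\le v\le t$,
\begin{align}
\partial_v\big[u(v,t-v)\big]&=r_v\big(1-\Psi(t-v)u(v,t-v)\big),\label{eq:u}\\
A_t-(1-1/\theta)&=\big(A_0-(1-1/\theta)\big)e^{-\theta R_t},\label{eq:A}\\
S(t,v)&=S(t,0)+\int_0^vr_wH(t,w)\,dw,\label{eq:S}\\
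r_t&=H(t,0)g(0,t)+\int_0^tK(t,w)r_w\,dw,\label{eq:volterra}\\
\int_0^tK(t,w)\,dw&=1-H(t,0)\big(1-\Psi(t)u(0,t)\big).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Put $\lambda=1-e^{-(t-v)}$ and apply Dynkin's formula to $e^{-\lambda Z_v}$. The variation of $\lambda$ contributes $(1-\lambda)\E[Z_ve^{-\lambda Z_v}]$ and the decay contributes $\lambda\E[Z_ve^{-\lambda Z_v}]$. The resets contribute $r_v-\E[Z_ve^{-\lambda Z_v}]$ and the input contributes $-r_v\Psi(t-v)u(v,t-v)$. Their sum is \eqref{eq:u}. For $e^{-(t-v)Y_v}$ the computation is the same, with the first two terms merged into one.

Letting $t\to\infty$ in the integrated form of \eqref{eq:u} gives $\partial_vu(v,\infty)=r_v(1-\theta u(v,\infty))$, and hence \eqref{eq:A}. For $Z$, this identity is the basis of the proof of \cite[Theorem 3.3]{acjl}.

Since $\partial_vH(t,v)=\Psi(t-v)r_vH(t,v)$, equation \eqref{eq:u} gives $\partial_vS(t,v)=r_vH(t,v)$, which is \eqref{eq:S}. Take $v=t$ in \eqref{eq:S}, so that the left side equals $1$, and differentiate in $t$. Using $\partial_tH(t,v)=-H(t,v)\int_v^t\psi(t-w)r_w\,dw$ and Fubini's theorem, we get
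\[
r_t=H(t,0)g(0,t)+\int_0^t\psi(t-w)r_w\Big(S(t,0)+\int_0^wr_vH(t,v)\,dv\Big)dw .
\]
By \eqref{eq:S}, this is \eqref{eq:volterra}. Finally, integration by parts gives
\[
\int_0^tK(t,w)\,dw=\Psi(t)S(t,0)+\int_0^t\Psi(t-w)r_wH(t,w)\,dw=\Psi(t)S(t,0)+1-H(t,0).\qedhere
\]
\end{proof}

\subsection{Relaxation of the firing rate}

Assume that $\theta>1$. A change of variables gives
\[
r\int_0^\infty e^{-r\Gamma(s)}ds=\int_0^\infty\exp\Big(-\int_0^y\Psi(w/r)\,dw\Big)dy .
\]
The right side is continuous and strictly increasing in $r$, with limits $1/\theta$ at $0$ and $\infty$ at $\infty$. So \eqref{eq:rstar} has a unique solution. By \eqref{eq:A},
\begin{equation}\label{eq:rlower}
r_t\ge A_t\ge\min\{A_0,\,1-1/\theta\}.
\end{equation}

\begin{lemma}\label{lem:relax}
Suppose that $0<r_-\le r_t\le r_+$ for all $t\ge0$, and let $0<\beta<\min\{\theta r_-,1+r_-\}$. Then $|r_t-r_*|\le Ce^{-\beta t}$, where $C$ depends only on $\Psi$, $r_\pm$ and $\beta$. Moreover, for each $s\in\R_+$,
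\[
u(t,s)\to u_*(s):=r_*e^{r_*\Gamma(s)}\int_s^\infty e^{-r_*\Gamma(w)}dw\qquad\text{as }t\to\infty,
\]
uniformly over all solutions that satisfy these bounds.
\end{lemma}

\begin{proof}
Put $\nu=1+r_-$ and $k(t,v)=\int_0^vK(t,w)\,dw$. We have $\partial_vS=r_vH\ge r_-S$, and $e^s\psi(s)$ is nonincreasing. Hence $K(t,w)\le e^{-\nu(v-w)}K(t,v)$ for $w\le v$, and so
\[
P(t,v):=K(t,v)-\nu k(t,v)\ge0 .
\]
Let $c$ be the moving average of $r$ defined by $c'=\nu(r-c)$ and $c_0=0$. Put $y=r-c$, so that $0\le c\le r_+$ and $|y|\le r_+$. Integrating by parts,
\[
\int_0^tK(t,v)c_v\,dv=k(t,t)c_t-\nu\int_0^tk(t,v)y_v\,dv .
\]
Therefore \eqref{eq:volterra} becomes
\begin{equation}\label{eq:y}
y_t=\varepsilon_t+\int_0^tP(t,v)y_v\,dv,\qquad \varepsilon_t=H(t,0)g(0,t)+(k(t,t)-1)c_t .
\end{equation}
By \eqref{eq:mass} and \eqref{eq:Hbound}, $|k(t,t)-1|+|\varepsilon_t|\le Ce^{-\theta r_-t}$.

A second integration by parts gives
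\[
\int_0^tP(t,v)e^{\beta(t-v)}dv=k(t,t)-(\nu-\beta)\int_0^tk(t,v)e^{\beta(t-v)}dv .
\]
Because $0\le K\le\theta_c$, we have $k(t,v)\ge k(t,t)-\theta_c(t-v)$, and the last integral is at least $k(t,t)^2/(2\theta_c)$. Thus there are $\eta\in(0,1)$ and $t_0$, depending only on $\Psi$, $r_\pm$ and $\beta$, such that the left side is at most $1-\eta$ for $t\ge t_0$. For such $t$, \eqref{eq:y} yields
\[
e^{\beta t}|y_t|\le C+(1-\eta)\sup_{v\le t}e^{\beta v}|y_v| .
\]
It follows that $e^{\beta t}|y_t|\le\max\{r_+e^{\beta t_0},C/\eta\}$ for all $t$. Since $c'=\nu y$ and $r=c+y$, there is a limit $r_\infty\in[r_-,r_+]$ with $|r_t-r_\infty|\le Ce^{-\beta t}$.

To identify the limit, use \eqref{eq:S} in the form
\[
u(t,s)H(t+s,t)=S(t+s,0)+\int_s^{t+s}r_{t+s-w}\,H(t+s,t+s-w)\,dw .
\]
For fixed $w$, we have $H(t+s,t+s-w)\to e^{-r_\infty\Gamma(w)}$, and \eqref{eq:Hbound} provides domination. Both facts are uniform over the solutions considered. Hence $u(t,s)$ converges uniformly to the expression $u_*(s)$ with $r_\infty$ in place of $r_*$. Taking $s=0$ shows that $r_\infty$ solves \eqref{eq:rstar}.
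\end{proof}

\subsection{Phase transition in the mean field (Theorems~\ref{the:phase} and~\ref{the:general})}

\begin{proof}[Proof of Theorem~\ref{the:general}]
Since $A_0>0$, the bounds \eqref{eq:rupper} and \eqref{eq:rlower} allow us to apply Lemma~\ref{lem:relax}, and so $r_t\to r_*$. Restarting the process at a large time, we may apply the lemma again with $r_-$ arbitrarily close to $r_*$. This gives
\begin{equation}\label{eq:rrate}
|r_t-r_*|\le Ce^{-\beta t}\qquad\text{for every }0<\beta<\min\{\theta r_*,1+r_*\}.
\end{equation}
Let also $\beta<1$. Applying \eqref{eq:coupling} to the solutions started from $f_0$ and $f_s$, we get $W_1(f_t,f_{t+s})\le Ce^{-\beta t}$ uniformly in $s\ge0$. Thus $f_t$ converges at this rate to a law with mean $r_*$. This law is stationary, by continuity with respect to the initial law. By \eqref{eq:coupling} and \eqref{eq:rrate}, any two nontrivial solutions have the same limit. In particular, the nontrivial stationary distribution is unique.
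\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:phase}(iii)]
In view of Theorem~\ref{the:general} and \eqref{eq:rrate}, it remains to bound the total variation distance between $f_t$ and the measure \eqref{eq:fstar}.

We decompose $f_t$ according to the last reset. Resets occur at time $v$ at expected rate $r_v$. After a reset at $v$, given the excitation times $w_j\in(v,t]$, the probability of no further reset up to time $t$ is
\[
\prod_j\exp\big(-\rho(1-e^{-(t-w_j)})\big)=\prod_j\big(1-\Psi(t-w_j)/\kappa\big).
\]
Weighting the Poisson process of excitations by this product gives $H(t,v)$ times the law of a Poisson process with intensity $r_w(\kappa-\Psi(t-w))\,dw$. Hence
\[
f_t=f^0_t+\int_0^tr_vH(t,v)\,\law\Big(\rho\sum_{w\in\Pi_{t,v}}e^{-w}\Big)dv .
\]
Here $\Pi_{t,v}$ is a Poisson process on $(0,t-v)$ with intensity $r_{t-w}(\kappa-\Psi(w))\,dw$, and $f_t^0$ is the contribution of paths without resets, which has mass $S(t,0)\le H(t,0)$.

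By \eqref{eq:rrate}, $\int_v^\infty|r_w-r_*|\,dw\le Ce^{-\beta v}$. This has two consequences. First, $\Pi_{t,v}$ can be coupled with $\Pi\cap(0,t-v)$ so that they differ with probability at most $Ce^{-\beta v}$. Second,
\[
r_vH(t,v)=r_*e^{-r_*\Gamma(t-v)}\big(1+O(e^{-\beta v})\big).
\]
Since $e^{-r_*\Gamma(s)}\le Ce^{-\theta r_*s}$ and $\beta<\theta r_*$, we conclude that
\[
\|f_t-f_*\|_{\rm TV}\le Ce^{-\theta r_*t}+C\int_0^te^{-\beta v}e^{-\theta r_*(t-v)}dv\le Ce^{-\beta t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:phase}(i)]
The number $\alpha$ exists and is unique because $\int_0^\infty\psi=\theta<1$ and $e^s\psi(s)$ is bounded away from $0$ and $\infty$. Let $0<\beta<\alpha$. By \eqref{eq:volterra} and $S\le1$,
\[
e^{\beta t}r_t\le r_0+\Big(\int_0^\infty e^{\beta s}\psi(s)\,ds\Big)\sup_{v\le t}e^{\beta v}r_v ,
\]
so $e^{\beta t}r_t$ is bounded. Consequently $S(t,v)\ge\exp(-r_v-\theta\int_v^\infty r_w\,dw)$ tends to $1$ as $v\to\infty$, uniformly in $t\ge v$.

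Now let $\beta>\alpha$. Choose $L$ and $v_0$ such that $\inf_{t\ge v\ge v_0}S(t,v)\cdot\int_0^Le^{\beta s}\psi(s)\,ds>1$. By \eqref{eq:volterra}, $r$ is positive, and $e^{\beta t}r_t>\min_{t-L\le v\le t}e^{\beta v}r_v$ for all $t\ge v_0+L$. Thus the minimum of $e^{\beta v}r_v$ over any interval $[v_0,t]$ is attained in $[v_0,v_0+L]$, and $e^{\beta t}r_t$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:phase}(ii)]
Here $A_t=A_0e^{-R_t}$. If $R_\infty$ were finite, $r_t\ge A_t$ would be bounded away from zero, a contradiction. So $A_t\to0$. Solving the linear equation that \eqref{eq:u} gives for $u(v,t-v)-u(v,\infty)$, we obtain
\begin{equation}\label{eq:Arep}
A_t=H(t,0)\int_t^\infty g(0,s)\,ds+\int_0^t(1-\Psi(t-v))(1-A_v)H(t,v)r_v\,dv .
\end{equation}
Since $-\psi'/\psi\le1+\rho$, we have $\psi\le(1+\rho)(1-\Psi)$. Also $1-A_v\ge e^{-r_v}$ is bounded away from zero. Comparing \eqref{eq:Arep} with \eqref{eq:volterra} gives $r_t\le r_0e^{-t}+CA_t$. Hence $r_t\to0$, $R_t=o(t)$ and $e^{-t}=o(A_t)$. In particular $\phi_t=r_t/A_t$ is bounded. Set $\phi_t=0$ for $t<0$.

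As $t\to\infty$, the quantity $H(t,v)A_v/A_t=\exp\big(\int_v^t(1-\Psi(t-w))r_w\,dw\big)$ tends to $1$, uniformly in $v\le t$. Moreover $1-A_v\le u(v,\cdot)\le1$. Dividing \eqref{eq:volterra} and \eqref{eq:Arep} by $A_t$, we therefore get
\[
\phi_t=\int_0^\infty\psi(s)\phi_{t-s}\,ds+o(1),\qquad 1=\int_0^\infty(1-\Psi(s))\phi_{t-s}\,ds+o(1).
\]
Let $\phi_{t_n}\to L=\limsup_{t\to\infty}\phi_t$, with $t_n\to\infty$. Since $\int\psi=1$, the first relation gives $\int\psi(s)(L-\phi_{t_n-s})\,ds\to0$. The integral of the negative part tends to zero by dominated convergence, so $\int\psi(s)|L-\phi_{t_n-s}|\,ds\to0$. Because $1-\Psi\le\psi$, the second relation gives $L=1/m$, where $m=\int_0^\infty(1-\Psi)$. The same argument applies to the lower limit, so $\phi_t\to1/m$. Finally $(1/A_t)'=\phi_t$, whence $A_t\sim m/t$ and $r_t\sim1/t$.
\end{proof}

\subsection{Number of firings (Theorem~\ref{the:exact})}

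From now on we work with the token chain. We write $\PP_{\mbf n}$ for its law when started from $\mbf n\in\N_0^N$, and $i$ for the number of nonzero coordinates of $\mbf n$.

\begin{proof}[Proof of Theorem~\ref{the:exact}]
Let $J_k$ be the number of inactive neurons after $k$ firings. The firing neuron is always active and the targets are uniform. Hence $(J_k)$ is a Markov chain on $\{0,\dots,N\}$, absorbed at $N$ at step $M_N$. From any state, absorption occurs within $N$ steps with probability at least $(1-p)^{\kappa N}$, so $M_N$ has exponential tails.

Count the sets of $m$ neurons that are all inactive after a firing, according to whether or not they contain the firing neuron. For $j\le N-1$ and $1\le m\le N$, this gives
\[
\E\bigg[\binom{J_{k+1}}m\,\bigg|\,J_k=j\bigg]=b_m\binom jm+b_{m-1}\binom j{m-1},
\]
where the first term is absent when $m=N$. For $0<z\le1$ define
\[
d_m(z)=\prod_{l=0}^{m-1}\Big(\frac1{zb_l}-1\Big),\qquad F_z(j)=\sum_{m=0}^Nd_m(z)\binom jm .
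\]
Since $(d_m+d_{m+1})b_m=d_m/z$, we find that $\E[F_z(J_{k+1})\mid J_k=j]=F_z(j)/z$ for $j\le N-1$. So $z^kF_z(J_k)$, stopped at $M_N$, is a bounded martingale, and
\begin{equation}\label{eq:pgf}
\E_{\mbf n}\big[z^{M_N}\big]=\frac{F_z(N-i)}{F_z(N)} .
\end{equation}
As $b_0=1$, every $d_m$ with $m\ge1$ contains the factor $1/z-1$. Differentiating at $z=1$ gives
\begin{equation}\label{eq:EM}
\E_{\mbf n}[M_N]=\sum_{m=1}^N\bigg[\binom Nm-\binom{N-i}m\bigg]\prod_{l=1}^{m-1}\Big(\frac1{b_l}-1\Big).
\end{equation}
Under the initial law of Lemma~\ref{lem:poisson}, $\E\binom{N-I_0}m=e_m(e^{-x^1},\dots,e^{-x^N})$.
\end{proof}

For the rest of Section~\ref{sec:proofs} we assume that $\theta>1$. Put
\[
w_m=\binom Nm\prod_{l=1}^{m-1}\Big(\frac1{b_l}-1\Big),\qquad \bar M_N=\sum_{m=1}^Nw_m .
\]

\begin{lemma}\label{lem:M}
We have $\bar M_N\sim Nr_*T_N$. Moreover, for each $\epsilon>0$, uniformly in $\mbf n\ne\mbf 0$ and $y\ge\epsilon$,
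\[
\E_{\mbf n}[M_N]=\bar M_N\big(1-q^i+o(1)\big),\qquad \PP_{\mbf n}(M_N>y\bar M_N)=(1-q^i)e^{-y}+o(1).
\]
\end{lemma}

\begin{proof}
Let $1\le l\le N-1$ and $y=l/N$. For $j\ge1$, the fraction in \eqref{eq:b} equals
\[
y^j+\frac1N\Big(\frac{j(j+1)}2y^j-\frac{j(j-1)}2y^{j-1}\Big)+O\Big(\frac y{N^2}\Big).
\]
Hence $b_l=B(y)+\frac1N\big(yB'(y)-\frac12y(1-y)B''(y)\big)+O(y/N^2)$. Both $B(y)$ and $(1-B(y))/y$ are positive polynomials on $[0,1]$. Thus $\zeta$ is smooth on $[0,1]$, $\ell$ is smooth on $[0,1)$ with $\ell(0)=\log\theta$, and uniformly in $l$,
\[
\log\Big[\frac{N-l}l\Big(\frac1{b_l}-1\Big)\Big]=\ell(y)+\frac{\zeta(y)}N+O(N^{-2}).
\]
Fix $y_1\in(\sigma,1)$. Using $\binom Nm=\frac Nm\prod_{l=1}^{m-1}\frac{N-l}l$ and the trapezoidal rule, we get, uniformly in $1\le m\le y_1N$,
\[
w_m=\frac Nm\exp\Big(N\int_0^{m/N}\ell-\frac{\log\theta+\ell(m/N)}2+\int_0^{m/N}\zeta+O(1/N)\Big).
\]
We also have $w_{m+1}/w_m\le\frac{N-m}{m+1}(1-p)^{-\kappa}$. So if $y_1$ is close enough to $1$ and $N$ is large, $w_m$ decreases for $m\ge y_1N-1$.

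The function $\ell$ has the sign of $1-y-B(y)$ on $(0,1)$. By strict convexity of $B$, it is positive on $[0,\sigma)$ and negative on $(\sigma,1)$. Direct differentiation gives $\ell'(\sigma)=-(1-\theta_*)/(\sigma q)$. Laplace's method now shows that the weights $w_m/\bar M_N$ concentrate on $m/N=\sigma+o(1)$, and that
\[
\bar M_N\sim\frac1{\sigma\sqrt\theta}\sqrt{\frac{2\pi N\sigma q}{1-\theta_*}}\exp\Big(NV+\int_0^\sigma\zeta\Big)=Nr_*T_N .
\]

For $m/N\to\sigma$ and fixed $i$, the ratio $\binom{N-i}m/\binom Nm$ tends to $q^i$. It is always at most $(1-m/N)^i$. Therefore
\begin{equation}\label{eq:qi}
\sum_{m=1}^N\frac{w_m}{\bar M_N}\,\frac{\binom{N-i}m}{\binom Nm}=q^i+o(1)\qquad\text{uniformly in }1\le i\le N .
\end{equation}
Together with \eqref{eq:EM}, this gives the estimate for the mean.

Next fix $\lambda>0$ and take $z=e^{-\lambda/\bar M_N}$. Since $1-b_l\ge p/N$ for $l\ge1$, and $\bar M_N$ grows exponentially, we have $d_m(z)\binom Nm=(\lambda+o(1))w_m/\bar M_N$ uniformly in $m\ge1$. By \eqref{eq:pgf} and \eqref{eq:qi},
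\[
\E_{\mbf n}\big[e^{-\lambda M_N/\bar M_N}\big]=\frac{1+\lambda q^i}{1+\lambda}+o(1)=q^i+\frac{1-q^i}{1+\lambda}+o(1).
\]
Any sequence of initial states has a subsequence along which $q^i$ converges. Along it, $M_N/\bar M_N$ converges in law to a mixture of $\delta_0$ and the unit exponential law. This proves the uniform tail estimate.
\end{proof}

\subsection{Approximation by the stationary mean field (Theorem~\ref{the:meta})}

For $\varphi:\N_0\to\R$, write $\av{\varphi}_t=\frac1N\sum_j\varphi(Y^j_t)$ and $\Delta\varphi(n)=\E[\varphi(n+\chi)]-\varphi(n)$, where $\chi$ is Poisson$(\rho)$. Put $r^N_t=\av{n}_t$ and $U_t(s)=\av{e^{-sn}}_t$. The generator $\mathcal L$ of the token chain satisfies
\begin{equation}\label{eq:gen}
\mathcal L\av\varphi=\av{n(\varphi(0)-\varphi)}+\kappa\av n\av{\Delta\varphi}+\frac\kappa{N-1}\big(\av n\av{\Delta\varphi}-\av{n\Delta\varphi}\big).
\end{equation}

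\begin{lemma}\label{lem:apriori}
There are constants $C,c_0>0$, depending only on $\kappa$ and $\rho$, such that for all $N$ and all $\mbf n$:
\begin{enumerate}[(a)]
\item $\E_{\mbf n}\av{n^3}_t\le e^{Ct}\av{n^3}_0$ for $t\ge0$, and $\E_{\mbf n}\av{n^3}_t\le C$ for $t\ge1$;
\item the expected number of firings in $[0,t]$ is at most $CN(1+t)$;
\item $\PP_{\mbf n}(1\le I_t\le\eta N)\le C(\eta+1/N)$ for all $\eta>0$ and $t\ge1+c_0^{-1}\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\varphi=n^3$ in \eqref{eq:gen}. We have $0\le\Delta\varphi\le C(1+n^2)$ and $\av n(1+\av{n^2})\le2\av{n^3}$. By Jensen's inequality, $m(t)=\E\av{n^3}_t$ satisfies $m'\le Cm-m^{4/3}$. This gives both $m(t)\le e^{Ct}m(0)$ and $m(t)^{1/3}\le C+3/t$.

(b) Let $m(t)$ now denote the expected number of firings in $[0,t]$. Each neuron fires at most once through a token that was present at time $0$. The expected number of tokens created up to time $s$ is $\theta_cm(s)$. So $m(t)\le N+\theta_c\int_0^tm(s)\,ds$, and $m(1)\le Ne^{\theta_c}$. After time $1$, the expected firing rate is at most $CN$ by (a).

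(c) Put $\delta=(\theta-1)/2$, $L=2\kappa^2/\delta>1$ and $h(I)=\ind{I\ge1}/(I+L)$. At a firing, the increment $D$ of $I$ lies in $[-1,\kappa-1]$ and has mean $-1+\theta(N-I)/(N-1)$. This mean is at least $\delta$ when $I\le\delta N/\theta$. For $1\le I\le\delta N/\theta$ and $j=I+L$, we then have
\[
\E[h(I+D)]-h(I)\le\E\Big[-\frac D{j^2}+\frac{D^2}{j^2(j+D)}\Big]\le\frac{-\delta+\kappa^2/L}{j^2}=-\frac\delta{2j^2}.
\]
The total firing rate is at least $I\ge j/(1+L)$. So $\mathcal Lh\le-c_0h$ in this range, with $c_0=\delta/(2+2L)$.

For $I>\delta N/\theta$, we have $h\le C/N$, and $h$ increases by at most $C/N^2$ at a firing. Thus $\mathcal Lh\le-c_0h+C(1+r^N)/N$ in all states. By (a), $\E[h(I_t)]\le e^{-c_0(t-1)}+C/N$ for $t\ge1$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $\av{n^3}_0\le L$. Let $r$ and $u$ be associated with the mean-field token process whose initial law is the empirical distribution of $\mbf n$. Then for all $t\le T$ and $s\ge0$,
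\[
\E_{\mbf n}|r^N_t-r_t|+\E_{\mbf n}|U_t(s)-u(t,s)|\le C_{L,T}\,N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $G_t(s)=\av{ne^{-sn}}_t$, so that $G_t(0)=r^N_t$. Fix $t\le T$ and $s\ge0$, and write $s_v=s+t-v$. Apply \eqref{eq:gen} to the time-dependent functions $e^{-s_vn}$ and $ne^{-s_vn}$. This gives
\begin{align*}
U_t(s)&=U_0(s_0)+\int_0^tr^N_v\,(1-\Psi U_v)(s_v)\,dv+\mathcal E,\\
G_t(s)&=G_0(s_0)+\int_0^tr^N_v\,(\psi U_v-\Psi G_v)(s_v)\,dv+\mathcal E',
\end{align*}
where each of $\mathcal E$ and $\mathcal E'$ consists of a martingale and the time integral of the last term of \eqref{eq:gen}.

Both test functions are $1$-Lipschitz in $n$. So the last term of \eqref{eq:gen} is at most $Cr^N_v/N$ in absolute value. A firing of neuron $j$ changes $\av\varphi$ by at most $(Y^j+\chi')/N$, where $\chi'$ is Poisson$(\theta_c)$. So the martingales have variance at most $\frac CN\int_0^t\E\av{n^3}_v\,dv$. By Lemma~\ref{lem:apriori}(a), $\E|\mathcal E|+\E|\mathcal E'|\le C_{L,T}N^{-1/2}$.

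The functions $r$, $u$ and $g$ satisfy the same two equations, with the same initial data and no error terms. This follows by integrating \eqref{eq:u} and then differentiating in $s$. The factors $1-\Psi U_v$ and $\psi U_v-\Psi G_v$ are bounded by a constant, because $\Psi(s)\le\theta_cs$ and $ne^{-sn}\le1/s$. Also $r_v\le\max\{L,\theta_c\}$. Hence
\[
D(t)=\sup_{s\ge0}\E\big[|U_t(s)-u(t,s)|+|G_t(s)-g(t,s)|\big]
\]
satisfies $D(t)\le C_L\int_0^tD(v)\,dv+C_{L,T}N^{-1/2}$. It is bounded on $[0,T]$, and Gr\"onwall's lemma applies.
\end{proof}

We now fix $t_N=2c_0^{-1}\log N$. Since $1-q^i\ge\sigma$, Lemmas~\ref{lem:M} and~\ref{lem:apriori}(b) give, uniformly in $\mbf n\ne\mbf 0$,
\begin{equation}\label{eq:survive}
\PP_{\mbf n}(\tau_N>t_N)\ge\PP_{\mbf n}(M_N>\bar M_N)-\frac{CN(1+t_N)}{\bar M_N}\ge\frac\sigma e-o(1).
\end{equation}

\begin{lemma}\label{lem:cond}
Fix $s\in\R_+$, and let $\Phi_t=|r^N_t-r_*|+|U_t(s)-u_*(s)|$. There is a sequence $\epsilon_N\to0$ such that
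\[
\E_{\mbf n}[\Phi_t;\,\tau_N>t]\le\epsilon_N\,\PP_{\mbf n}(\tau_N>t)\qquad\text{for all $\mbf n$ and all }t\ge t_N .
\]
\end{lemma}

\begin{proof}
Fix $\eta,L,T>0$, and let $\mathcal G$ be the set of states with $I\ge\eta N$ and $\av{n^3}\le L$. For $\mbf n\in\mathcal G$, the mean-field process in Lemma~\ref{lem:finite} has $A_0\ge\eta$. By \eqref{eq:rlower} and \eqref{eq:rupper}, it satisfies $\min\{\eta,1-1/\theta\}\le r_t\le\max\{L,\theta_c\}$. Lemmas~\ref{lem:relax} and~\ref{lem:finite} then give
\[
\sup_{\mbf n\in\mathcal G}\E_{\mbf n}[\Phi_T]\le C_{L,T}N^{-1/2}+\epsilon_{\eta,L}(T),\qquad\text{where }\lim_{T\to\infty}\epsilon_{\eta,L}(T)=0 .
\]
For large $N$ and any $\mbf n$, Lemma~\ref{lem:apriori} shows that $\mbf Y_{t_N-T}$ lies outside $\mathcal G\cup\{\mbf 0\}$ with probability at most $C(\eta+1/N+1/L)$, and that $\E_{\mbf n}[\Phi_{t_N}^2]\le C$. By the Markov property and the Cauchy--Schwarz inequality,
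\[
\epsilon_N':=\sup_{\mbf n}\E_{\mbf n}[\Phi_{t_N};\,\tau_N>t_N]\le C_{L,T}N^{-1/2}+\epsilon_{\eta,L}(T)+C(\eta+1/N+1/L)^{1/2}.
\]
Letting $N\to\infty$, then $T\to\infty$, and finally $\eta\to0$ and $L\to\infty$, we find that $\epsilon'_N\to0$.

For $t\ge t_N$, the Markov property at time $t-t_N$ and \eqref{eq:survive} give, for large $N$,
\[
\E_{\mbf n}[\Phi_t;\,\tau_N>t]\le\epsilon'_N\,\PP_{\mbf n}(\tau_N>t-t_N)\le\frac{3\epsilon'_N}\sigma\,\PP_{\mbf n}(\tau_N>t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:meta}]
Use the construction of Lemma~\ref{lem:poisson}. Averaging over $\mbf Y_0$, Lemma~\ref{lem:cond} also holds under $\PP_{\mbf x}$. Put
\[
\hat r_t=\E[r^N_t\mid\mathcal F_t]=\int z\,\bar{\mbf X}_t(dz),\qquad \hat U_t(s)=\E[U_t(s)\mid\mathcal F_t]=\int e^{-(1-e^{-s})z}\,\bar{\mbf X}_t(dz).
\]
The $Y^j_t$ are conditionally independent Poisson variables, and the conditional variance of $e^{-sY^j_t}$ is at most $\PP(Y^j_t\ne0\mid\mathcal F_t)\le\PP(\tau_N>t\mid\mathcal F_t)$. Since $r^N_t=0$ on $\{\tau_N\le t\}$, we obtain for $t\ge t_N$
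\[
\E\big[(U_t(s)-\hat U_t(s))^2\big]\le\frac{\PP(\tau_N>t)}N,\qquad
\E\big[(r^N_t-\hat r_t)^2\big]=\frac{\E[r^N_t]}N\le\frac{(r_*+\epsilon_N)\PP(\tau_N>t)}N .
\]
Hence, conditionally on $\{\tau_N>t\}$ and uniformly in $\mbf x\neq\mbf 0$ and $t\ge t_N$, we have $\hat r_t\to r_*$ and $\hat U_t(s)\to u_*(s)$ in $L^1$, for each $s$.

By Lemma~\ref{lem:relax} and Theorem~\ref{the:phase}, $u_*(s)$ is the Laplace transform of $f_*$ at $1-e^{-s}$. For probability measures on $\R_+$, convergence of the means and of the Laplace transforms on a countable dense subset of $(0,1)$ to those of $f_*$ implies convergence to $f_*$ in $W_1$. So $W_1(\bar{\mbf X}_t,f_*)\to0$ in conditional probability, uniformly in $\mbf x$ and $t$. The bound $W_1(\bar{\mbf X}_t,f_*)\le\hat r_t+r_*$ upgrades this to convergence in $L^1$.
\end{proof}

\subsection{Persistence (Theorem~\ref{the:persist})}

\begin{proof}[Proof of Theorem~\ref{the:persist}]
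We first start the token chain from $\mbf n\ne\mbf 0$. All estimates below are uniform in $\mbf n$. Before absorption the firing rate is at least $1$, so $\E[\tau_N]\le\E[M_N]\le\bar M_N$. The number of firings has compensator $N\int_0^tr^N_v\,dv$, and therefore
\[
\E\Big[\Big(M_N-N\int_0^{\tau_N}r^N_t\,dt\Big)^2\Big]=\E[M_N]\le\bar M_N .
\]
Using Lemma~\ref{lem:apriori}(b) on $[0,t_N]$ and Lemma~\ref{lem:cond} afterwards, we get
\[
\E|M_N-Nr_*\tau_N|\le\bar M_N^{1/2}+CN(1+t_N)+\epsilon_NN\,\E[\tau_N].
\]
This first shows that $N\E[\tau_N]=O(\bar M_N)$, and then that $\E|M_N-Nr_*\tau_N|=o(\bar M_N)$. By Lemma~\ref{lem:M}, for each $\epsilon>0$ and uniformly in $t\ge\epsilon T_N$,
\begin{equation}\label{eq:tau}
\E_{\mbf n}[\tau_N]=T_N\big(1-q^i+o(1)\big),\qquad\PP_{\mbf n}(\tau_N>t)=(1-q^i)e^{-t/T_N}+o(1).
\end{equation}

We next extend the second estimate to $t\ge t_N$. By Lemma~\ref{lem:apriori}(c), $\PP_{\mbf n}(1\le I_{t_N}\le\sqrt N)=o(1)$. So the Markov property at $t_N$ and \eqref{eq:tau} give
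\[
\PP_{\mbf n}(\tau_N>t_N+\epsilon T_N)=e^{-\epsilon}\,\PP_{\mbf n}(\tau_N>t_N)+o(1).
\]
By \eqref{eq:tau}, the left side equals $(1-q^i)e^{-\epsilon}+o(1)$. Hence $\PP_{\mbf n}(\tau_N>t_N)=1-q^i+o(1)$. For $t_N\le t\le\epsilon T_N$, the probability $\PP_{\mbf n}(\tau_N>t)$ thus lies between $(1-q^i)e^{-\epsilon}-o(1)$ and $1-q^i+o(1)$. As $\epsilon$ is arbitrary, \eqref{eq:tau} holds uniformly in $t\ge t_N$.

Since $1-q^i\ge\sigma$ for $i\ge1$, the error terms in \eqref{eq:tau} may be written as $(1-q^i)\,o(1)$. In this form \eqref{eq:tau} is also valid for $\mbf n=\mbf 0$. We conclude by averaging over the initial law of Lemma~\ref{lem:poisson}, under which $\E[q^{I_0}]=Q(\mbf x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
We have $\E[Q(\mbf X_0)]=(q+\sigma\E[e^{-X^1_0}])^N\to0$, so the first two claims follow from Theorem~\ref{the:persist}. By exchangeability and Lemmas~\ref{lem:poisson} and~\ref{lem:cond},
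\[
\E[X^1_t]=\E[r^N_t;\,\tau_N>t]=(r_*+o(1))\,\PP(\tau_N>t)
\]
uniformly in $t\ge t_N$, and Theorem~\ref{the:persist} gives the last claim.
\end{proof}

\section{Possible further research}\label{sec:future}

We have shown that the exponent in Theorem~\ref{the:phase}(iii) is sharp only when $(\theta-1)r_*\le1$. Beyond this range, we expect the true rate to involve the nonzero roots of $\int_0^\infty e^{-zs}\psi(s)u_*(s)e^{-r_*\Gamma(s)}ds=1$.

Theorem~\ref{the:meta} gives no rate in $N$, and the natural guess is $N^{-1/2}$. Formula \eqref{eq:pgf} holds for all $\theta$, so it could also be used to study the finite network in the critical window.

Finally, both of our main tools rely on the linearity of the firing rate, and the exact formula also uses the uniform choice of targets. Nonlinear rates and networks with a fixed underlying graph would require further ideas.

\begin{thebibliography}{99}

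\bibitem{acjl}
M.~Altamirano, R.~Cortez, M.~Jonckheere, and L.~Leskel\"a.
Persistence in a large network of locally interacting neurons. arXiv:2108.06386, 2021.
Published as: Persistence in a large network of sparsely interacting neurons, \emph{Journal of Mathematical Biology}, 86:16, 2023. Statement numbers refer to the 2021 version.

\bibitem{ad}
H.~Andersson and B.~Djehiche.
A threshold limit theorem for the stochastic logistic epidemic.
\emph{Journal of Applied Probability}, 35:662--670, 1998.

\bibitem{am}
M.~Assaf and B.~Meerson.
Extinction of metastable stochastic populations.
\emph{Physical Review E}, 81:021116, 2010.

\bibitem{bbn}
F.~Ball, T.~Britton, and P.~Neal.
On expected durations of birth--death processes, with applications to branching processes and SIS epidemics.
\emph{Journal of Applied Probability}, 53, 2016. arXiv:1408.0641.

\bibitem{cormier}
Q.~Cormier.
A mean-field model of integrate-and-fire neurons: non-linear stability of the stationary solutions.
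\emph{Mathematical Neuroscience and Applications}, 4, 2024. arXiv:2002.08649.

\bibitem{ctv}
Q.~Cormier, E.~Tanr\'e, and R.~Veltz.
Long time behavior of a mean-field model of interacting neurons.
\emph{Stochastic Processes and their Applications}, 130, 2020. arXiv:1810.08562.

\bibitem{hopf}
Q.~Cormier, E.~Tanr\'e, and R.~Veltz.
Hopf bifurcation in a mean-field model of spiking neurons.
\emph{Electronic Journal of Probability}, 26, 2021. arXiv:2008.11116.

\bibitem{fl}
N.~Fournier and E.~L\"ocherbach.
On a toy model of interacting neurons.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 52, 2016. arXiv:1410.3263.

\bibitem{gc}
C.~W. Gardiner and S.~Chaturvedi.
The Poisson representation. I. A new technique for chemical master equations.
\emph{Journal of Statistical Physics}, 17:429--468, 1977.

\bibitem{lm}
E.~L\"ocherbach and P.~Monmarch\'e.
Metastability for systems of interacting neurons.
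\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 58, 2022. arXiv:2004.13353.

\bibitem{rt}
P.~Robert and J.~Touboul.
On the dynamics of random neuronal networks.
\emph{Journal of Statistical Physics}, 165(3):545--584, 2016.

\end{thebibliography}

\end{document}
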